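\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Counting error correcting codes with the Delsarte bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $q$, and let $A$ and $L$ be the maximum size and the Delsarte linear programming bound for $q$-ary codes of length $n$ and distance $d$. We prove that for $d=o(n/\log n)$ there are at most $(1+L/A)^{A}2^{o(L)}\le 2^{(1+o(1))L}$ such codes, and that for $d\le(1-q^{-1}-\Omega(1))n$ there are at most $2^{O(L\log n)}$. This strengthens a theorem of Dong, Mani, and Zhao, in which the exponent is the Hamming bound. We also disprove their conjecture that the number of codes is $2^{O(A)}$: it fails for almost all $d$.
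\end{abstract}

\maketitle

\section{Introduction}

A \emph{$q$-ary code of length $n$ and distance $d$} is a set of words in $[q]^n$ any two of which are at Hamming distance at least $d$. When $d=2t+1$, the code is called \emph{$t$-error correcting}. Let $N_q(n,d)$ be the number of such codes and $A_q(n,d)$ their maximum size. The problem of estimating $N_q(n,d)$ was raised by Sapozhenko~\cite{Sap05}.

Counting the subsets of one optimal code, and then all sets of at most that size, gives
\begin{equation}\label{eq:trivial}
A_q(n,d)\le \log_2 N_q(n,d)\le A_q(n,d)\log_2\frac{eq^n}{A_q(n,d)}.
\end{equation}
The two sides differ by a factor of order $d\log(2n/d)$ when $3\le d\le n$. Since $A_q(n,d)$ is rarely known even approximately, one tries to remove this factor after replacing $A_q(n,d)$ by an upper bound. The simplest choice is the \emph{Hamming bound}
\[
A_q(n,2t+1)\le H_q(n,t):=\frac{q^n}{V_q(n,t)},\qquad\text{where}\quad V_q(n,t):=\sum_{k=0}^t v_k,\quad v_k:=\binom nk(q-1)^k.
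\]
A stronger one is due to Delsarte~\cite{Del73}. In terms of the Krawtchouk polynomials
\[
K_j(u):=\sum_{i=0}^j(-1)^i(q-1)^{j-i}\binom ui\binom{n-u}{j-i},
\]
the \emph{Delsarte bound} is
\[
L_q(n,d):=\min\Big\{\phi(0):\ \phi=1+\sum_{j=1}^n\phi_jK_j,\ \ \phi_j\ge0,\ \ \phi(k)\le0\text{ for }k=d,\dots,n\Big\}.
\]
Delsarte proved that
\begin{equation}\label{eq:anticode}
A_q(n,d)\le L_q(n,d)\le q^n/|X|\qquad\text{for every nonempty $X\subseteq[q]^n$ of diameter less than $d$.}
\end{equation}
In particular $L_q(n,2t+1)\le H_q(n,t)$. At linear distances $L_q$ is exponentially smaller than $H_q$; see~\cite{MRRW77,vL99}, and see Salmon~\cite{Sal26} for the exponential rate of $L_2$.

Balogh, Treglown, and Wagner~\cite{BTW16} used graph containers to prove that $\log_2N_2(n,2t+1)\le(1+o(1))H_2(n,t)$ for $t=o(n^{1/3}(\log n)^{-2/3})$. Dong, Mani, and Zhao~\cite{DMZ23} extended this to every fixed $q$ and all $t\le10\sqrt n$. For $10\sqrt n<t\le(1-q^{-1})n-C_q\sqrt{n\log n}$, they obtained $\log_2N_q(n,2t+1)=o(H_q(n,t))$ by counting all sets whose size obeys the Elias bound. To our knowledge these are the best general estimates so far. Our main result replaces the Hamming bound by a quantity lying between $A_q(n,d)$ and $L_q(n,d)$, and it applies far beyond distance $\sqrt n$.

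\begin{theorem}\label{t:main}
Let $q\ge2$ be fixed and $n$ sufficiently large. Write $N=N_q(n,d)$, $A=A_q(n,d)$, $L=L_q(n,d)$, and $\eps=(d\log n)^3(400d/n)^{\lceil d/2\rceil/2}$.
\begin{enumerate}
\item[(a)] For every fixed $\gamma>0$ there is $c>0$ such that, for $2\le d\le cn/\log n$,
\[
\log_2N\le A\log_2\Big(1+\frac LA\Big)+\gamma(L-A)+O(\eps A).
\]
\item[(b)] For every fixed $\delta<1-q^{-1}$ and all $2\le d\le\delta n$,
\[
\log_2N=O\bigg(\frac{\log n}{\log(n/d)}\cdot A\log_2\Big(1+\frac LA\Big)\bigg).
\]
\item[(c)] For every $R>1$, all but at most $2n\log q/\log R$ of the distances $d\in\{1,\dots,n\}$ satisfy
\[
\log_2N\ge\frac{\log_2n}{R}\cdot A.
\]
Also, for every integer $m$ with $\log n\le m\le n/2$, some $d\le m$ has $\log_2N=\Omega((m/n)^2A\log n)$.
\end{enumerate}
\end{theorem}

In the range of (a) we have $\eps=o(1)$, and $\eps=o(1/n)$ once $d\ge5$; see \eqref{eq:eps}. As $A\log_2(1+L/A)\le L$, it follows that
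\[
N\le2^{(1+o(1))L}\quad\text{for }d=o(n/\log n),\qquad\qquad N\le 2^{O(L\log n)}\quad\text{for }d\le\delta n.
\]
The first exponent is asymptotically exact whenever the Delsarte bound is. For example, take $X$ in \eqref{eq:anticode} to be the product of $\{0,1\}$ with a ball in $\{0,1\}^{n-1}$. Comparing with the extended Hamming and Preparata codes~\cite{MS77} gives $\log_2N_2(n,4)\sim2^{n-1}/n$ for $n$ a power of $2$, and $\log_2N_2(n,6)\sim2^n/n^2$ for $n$ a power of $4$.

In the range $t\le10\sqrt n$, where \cite{DMZ23} gives the exponent $(1+o(1))H_q(n,t)$, we get the following.

\begin{cor}\label{c:hamming}
Let $q\ge2$ be fixed, $n$ sufficiently large, and $1\le t\le10\sqrt n$. Put $d=2t+1$ and $H=H_q(n,t)$.
\begin{enumerate}
\item[(a)] We have $\log_2N\le\frac34H+\frac14A+O(\eps H)$. Moreover, $\log_2N=(1+o(1))H$ if and only if $A=(1+o(1))H$, and $\log_2N=o(H)$ if and only if $A=o(H)$.
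\item[(b)] If $t\ge2$ and the remainder $r$ of $(q-1)(n+1)$ modulo $t+1$ is nonzero, then
\[
\log_2N\le\Big(1-\frac{r}{13qn}\Big)H.
\]
In particular, $N<2^H$ for all but $n^{o(1)}$ values of $t$.
\item[(c)] Let $\tau_2=1$, and $\tau_q=3(1-q^{-1})$ for $q\ge3$. If $t-\sqrt{\tau_qn}\to\infty$, then $\log_2N=o(H)$.
\end{enumerate}
\end{cor}

We prove no new upper bound on $A$ itself: parts (b) and (c) of the corollary use the classical bounds of Johnson and Elias. By part (a), any further constant factor saving over $H$ in the count is equivalent to a constant factor saving in the size of codes.

The arguments of \cite{BTW16,DMZ23} rely on supersaturation estimates for intersecting Hamming balls. We proceed differently. Small fingerprints split the codes into families in which no word of one code is close to many words of another (Section~\ref{sec:finger}). We then choose a random code from one family and apply Delsarte's inequality to weights built from the entropies of its marginals (Section~\ref{sec:entropy}). This requires control of an optimal polynomial $\phi$ at the distances below $d$, where the linear program imposes no explicit constraint. The key observation is that \emph{every} feasible $\phi$ decays geometrically there (Section~\ref{sec:kraw}). Corollary~\ref{c:hamming} is deduced in Section~\ref{sec:hamming}.

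Theorem~\ref{t:main}(c), whose short proof is in Section~\ref{sec:large}, concerns the following conjecture.

\begin{conj}[Dong, Mani, and Zhao {\cite[Conjecture 1.2]{DMZ23}}]\label{conj}
If $\delta<1-q^{-1}$ is fixed and $d<\delta n$, then $\log_2N_q(n,d)=O(A_q(n,d))$.
\end{conj}

Taking $R=\sqrt{\log n}$ shows that Conjecture~\ref{conj} is false for every $q$ and every $\delta>0$. Indeed, $(\log_2N)/A\to\infty$ outside a set of $O(n/\log\log n)$ distances. The second statement of (c) gives counterexamples with $d\le m$ for any $m$ growing faster than $n/\sqrt{\log n}$. In the positive direction, (b) shows that for $d\le n^{1-\Omega(1)}$ the conjectured bound holds up to a factor $\log_2(1+L/A)$. We do not know whether that factor can be removed.

\textit{Remarks about notation.} Logarithms are natural unless a base is shown, $\dist$ is Hamming distance, and $\theta=1-q^{-1}$. We use $X\lesssim Y$ and $X=O(Y)$ interchangeably. Implied constants may depend on $q$, $\gamma$, and $\delta$, but not on $n$ or $d$.

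\section{Fingerprint argument}\label{sec:finger}

In Sections~\ref{sec:finger}--\ref{sec:entropy} we take $2\le d\le n$, and a \emph{code} means a code of length $n$ and distance $d$. Put
\[
t=\lceil d/2\rceil-1,\qquad \lambda=20\sqrt{d/n},\qquad \ell=d\log(qn).
\]
Thus $\eps=(d\log n)^3\lambda^{t+1}$. Uniformly for $d\le n/\log n$,
\begin{equation}\label{eq:eps}
\eps=o(1),\qquad\text{and}\qquad \eps=o(1/n)\ \text{ if }d\ge5.
\end{equation}
Indeed, for $d\le n^{1/10}$ we have $\eps\le n^{3/10}(\log n)^3(20n^{-9/20})^{t+1}$. For larger $d$ we have $\lambda\le1/2$ when $n$ is large, so $\eps\le n^32^{-d/2}$.

Call two words \emph{neighbors} if they are distinct and at distance less than $d$. A nonempty family $\cF$ of codes is \emph{$D$-sparse} if, for all $\cC,\cC'\in\cF$, every word of $\cC'$ has at most $D$ neighbors in $\cC$. Most of the work goes into the next two lemmas, which are proved in Section~\ref{sec:entropy}.

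\begin{lemma}[Entropy I]\label{l:ent1}
For every $0<\gamma\le1/4$ there is $0<c\le1$ with the following property. If $n$ is sufficiently large, $d\le cn/\log n$, and $1\le D\le c\lambda^{-(t+1)}/\ell$, then every $D$-sparse family $\cF$ satisfies
\[
\log_2|\cF|\le A\log_2(1+L/A)+\gamma(L-A).
\]
\end{lemma}

\begin{lemma}[Entropy II]\label{l:ent2}
For every $0<\delta<\theta$ there is $0<c\le1/2$ with the following property. If $d\le\delta n$ and $D=(n/d)^{c(t+1)}$, then every $D$-sparse family $\cF$ satisfies
\[
\log_2|\cF|\lesssim\frac{\log n}{\log(n/d)}\cdot A\log_2(1+L/A).
\]
\end{lemma}

To reduce to sparse families, we label each code by a small subset of itself, as in the container method of Kleitman and Winston~\cite{KW82} (see also~\cite{Sam15}). Here the standard random construction of a hitting set is enough.

\begin{lemma}[Fingerprints]\label{l:finger}
For $1\le D\le e^\ell$, the set of all codes can be partitioned into at most $\exp(6\ell^2A/D)$ families, each of which is $D$-sparse.
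\end{lemma}

The upper bounds in the main theorem follow from these three lemmas.

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
We may assume $\gamma\le1/4$. Take $c$ from Lemma~\ref{l:ent1} and set $D=c\lambda^{-(t+1)}/\ell$. Then $D\le n^{d}\le e^\ell$, and $D\ge1$ by \eqref{eq:eps}. Since $\ell^2/D\lesssim\eps$, Lemma~\ref{l:finger} gives $2^{O(\eps A)}$ families. Apply Lemma~\ref{l:ent1} to each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Take $c$ and $D$ from Lemma~\ref{l:ent2}, so that $1\le D\le e^\ell$. If $d\le\sqrt n$, then $D\ge\exp(cd\log n/4)$. Otherwise $D\ge\delta^{-c\sqrt n/2}$. In both cases $D\gtrsim\ell^2$, so Lemma~\ref{l:finger} gives $2^{O(A)}$ families. Apply Lemma~\ref{l:ent2} to each.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:finger}]
The balls of radius $d-1$ around a maximum code cover $[q]^n$. This gives the Gilbert--Varshamov bound
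\begin{equation}\label{eq:gv}
q^n/A\le V_q(n,d-1)\le(qn)^d=e^\ell.
\end{equation}
If $D<3\ell$, put each code in its own family. By \eqref{eq:trivial} and \eqref{eq:gv}, there are at most $e^{2\ell A}\le\exp(6\ell^2A/D)$ families.

Now let $D\ge3\ell$. Given a code $\cC$, select each of its words independently with probability $2\ell/D$. For each $x\in[q]^n$ that has more than $D$ neighbors in $\cC$, none of them selected, add one of these neighbors. The resulting set has expected size at most
\[
\frac{2\ell A}{D}+q^ne^{-2\ell}\le\frac{2\ell A}{D}+Ae^{-\ell}\le\frac{3\ell A}{D}=:s.
\]
So we can fix $P(\cC)\subseteq\cC$, of size at most $s$, containing a neighbor of every word that has more than $D$ neighbors in $\cC$.

Partition the codes according to $P(\cC)$. Suppose that $P(\cC)=P(\cC')$ and $x\in\cC'$. Then $x$ has no neighbor in $P(\cC)\subseteq\cC'$, so it has at most $D$ neighbors in $\cC$. Hence each part is $D$-sparse. Finally, $s\le q^n$, so the number of sets of at most $s$ words is at most
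\[
\Big(\frac{eq^n}{s}\Big)^s\le\Big(\frac{e^{\ell+1}D}{3\ell}\Big)^s\le e^{2\ell s}=\exp(6\ell^2A/D).\qedhere
\]
\end{proof}

\section{Krawtchouk polynomial estimates}\label{sec:kraw}

\subsection{Delsarte's inequality with weights}

Let $Q_k=K_k/v_k$, a polynomial of degree $k$ with $Q_k(0)=1$. We use the following standard identities (see \cite[Chapter 5]{MS77} or \cite[Section 1.2]{vL99}), in which $i,j,k\in\{0,\dots,n\}$ and $K_{-1}=0$:
\begin{gather}
\sum_{k=0}^nK_k(j)w^k=(1+(q-1)w)^{n-j}(1-w)^j,\label{eq:gen}\\
Q_k(j)=Q_j(k),\qquad\sum_{k=0}^nv_kQ_k(i)Q_k(j)=\frac{q^n}{v_j}\mathbf 1_{i=j},\label{eq:orth}\\
(k+1)K_{k+1}(u)=\big(k+(q-1)(n-k)-qu\big)K_k(u)-(q-1)(n-k+1)K_{k-1}(u).\label{eq:rec}
\end{gather}
If $[q]$ is identified with $\ZZ/q\ZZ$, then $Q_j(\dist(x,y))$ is the average of $\chi(x-y)$ over the characters $\chi$ of weight $j$. So this kernel is positive semidefinite, and its entries have absolute value at most $1$.

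Fix a polynomial $\phi$ attaining the minimum that defines $L$. Put $\phi_0=1$, $f=\phi/L$, and $\nu_j=\phi_jv_j/L$. Then $\nu$ is a probability distribution on $\{0,\dots,n\}$, and for integers $0\le k\le n$,
\begin{equation}\label{eq:f}
f(k)=\sum_{j=0}^n\nu_jQ_k(j),\qquad \nu_0=\frac1L,\qquad |f(k)|\le f(0)=1,\qquad f(k)\le0\ \text{ if }k\ge d.
\end{equation}
For real functions on $[q]^n$, write
\[
\ip{g}{g'}=\sum_xg(x)g'(x),\qquad\|g\|_1=\sum_x|g(x)|,\qquad T_kg(x)=\sum_{y:\,\dist(x,y)=k}g(y).
\]
The next lemma is Delsarte's argument, applied to a function instead of a code. It takes the place of the double counting in \cite[Lemma 5.3]{BTW16}.

\begin{lemma}\label{l:delsarte}
Every $g\colon[q]^n\to[0,1]$ satisfies
\[
\frac{\|g\|_1^2}{L}\le\|g\|_1+\sum_{k=1}^{d-1}|f(k)|\,\ip{g}{T_kg}.
\]
\end{lemma}

\begin{proof}
Consider $\sum_{x,y}f(\dist(x,y))g(x)g(y)$. It is at least $\nu_0\|g\|_1^2$, since $Q_0=1$ and the other kernels are positive semidefinite. The pairs with $x=y$ contribute $\sum_xg(x)^2\le\|g\|_1$, and the pairs at distance at least $d$ contribute at most $0$.
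\end{proof}

\subsection{Decay below the minimum distance}

The following two estimates use only \eqref{eq:f}.

\begin{lemma}\label{l:decay1}
For $1\le k<d$, we have $|f(k)|\le\lambda^k$.
\end{lemma}

\begin{proof}
Let $\rho=4\sqrt{d/n}=\lambda/5$. We may assume $\rho<1/5$, since $|f(k)|\le1$. In particular $d+1\le n$.

Let $1\le k\le d+1$. By \eqref{eq:rec}, the zeros of $K_k$ are the eigenvalues of the symmetric tridiagonal $k\times k$ matrix whose diagonal and off-diagonal entries are, respectively,
\[
\theta n-\frac{(q-2)i}{q}\quad(0\le i<k)\qquad\text{and}\qquad\frac{\sqrt{(q-1)i(n-i+1)}}{q}\quad(1\le i<k).
\]
The off-diagonal entries are at most $\sqrt{dn}/2$. By Gershgorin's theorem, each zero is within $d+\sqrt{dn}\le2\sqrt{dn}\le\rho\theta n$ of $\theta n$. In the variable $z=1-u/(\theta n)$ we therefore have
\begin{equation}\label{eq:factor}
Q_k(u)=\prod_{i=1}^k\frac{z-z_{k,i}}{1-z_{k,i}},\qquad\text{with all }z_{k,i}\in[-\rho,\rho].
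\end{equation}

Let $Z=1-J/(\theta n)$, where $J$ has distribution $\nu$. Let $b$ be the even member of $\{d,d+1\}$. Since $f(b)\le0$, we have $\EE\prod_{i=1}^b(Z-z_{b,i})\le0$. As $b$ is even, this product is at least $(|Z|-\rho)^b$ when $|Z|>\rho$. It is at least $-(2\rho)^b$ otherwise. Hence
\[
\EE\max\{|Z|-\rho,0\}^b\le(2\rho)^b,
\]
and Minkowski's inequality gives $(\EE(|Z|+\rho)^b)^{1/b}\le4\rho$. For $1\le k\le b$, \eqref{eq:factor} and the monotonicity of moments now give
\[
|f(k)|\le\frac{\EE(|Z|+\rho)^k}{(1-\rho)^k}\le\Big(\frac{4\rho}{1-\rho}\Big)^k\le\lambda^k.\qedhere
\]
\end{proof}

Lemma~\ref{l:decay1} says nothing when $d\ge n/400$. In that range we show that $\nu$ has little mass on extreme weights, and that $Q_k(j)$ decays in $k$ for all other weights $j$. Pointwise bounds of the latter kind are known; see \cite{HKS14} for $q=2$.

\begin{lemma}\label{l:decay2}
For every $0<\delta<\theta$ there is $0<c\le1/2$ such that $|f(k)|\lesssim(d/n)^{2ck}$ whenever $1\le k<d\le\delta n$.
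\end{lemma}

\begin{proof}
If $d/n\le20^{-4}$, then $\lambda\le(d/n)^{1/4}$ and Lemma~\ref{l:decay1} applies. So it suffices to prove $|f(k)|\lesssim e^{-c'k}$ for some $c'=c'(q,\delta)>0$.

By \eqref{eq:orth}, $\nu_j=v_jq^{-n}\sum_kv_kf(k)Q_k(j)$. The case $j=0$ shows that $\sum_kv_kf(k)\ge0$. The positive terms of this sum have $k<d$, so $\sum_kv_k|f(k)|\le2V_q(n,d)$. With $\eta=(\theta-\delta)^2$, Hoeffding's inequality gives
\[
\nu_j\le2v_jq^{-n}V_q(n,d)\le2v_je^{-2\eta n}.
\]
Choose $0<\sigma<1/2$ with $(eq/\sigma)^\sigma\le e^\eta$, so that $V_q(n,\lfloor\sigma n\rfloor)\le e^{\eta n}$. Call $j$ \emph{extreme} if $j\le\sigma n$, or if $q=2$ and $n-j\le\sigma n$. The extreme weights have total $\nu$-mass at most $4e^{-\eta n}$.

Suppose $j$ is not extreme. Put $p=k/n$ and $r=p/((q-1)(1-p))$. By \cite[Chapter 10, Lemma 7]{MS77},
\[
v_kr^k(1-p)^n=\binom nkp^k(1-p)^{n-k}\ge\frac1{\sqrt{8k}}.
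\]
Cauchy's estimate applied to \eqref{eq:gen} therefore gives
\[
|Q_k(j)|\le\sqrt{8k}\,\max_{|w|=r}\big|(1-p)(1+(q-1)w)\big|^{n-j}\,\big|(1-p)(1-w)\big|^j.
\]
Both bases are at most $1$. If $q\ge3$, the second is at most $1-p+p/(q-1)\le1-p/2$. If $q=2$, then $p\le1/2$, and the product of the two bases is $(1-p)^2|1-w^2|\le(1-p)^2+p^2\le1-p$. In either case $|Q_k(j)|\le\sqrt{8k}\,(1-p/2)^{\sigma n}$. We conclude that
\[
|f(k)|\le4e^{-\eta k}+\sqrt{8k}\,e^{-\sigma k/2}.\qedhere
\]
\end{proof}

\section{Entropy}\label{sec:entropy}

Let $\cF$ be a $D$-sparse family, where $D\ge1$. Choose $\cC\in\cF$ uniformly at random, so that its entropy in bits is $\log_2|\cF|$, and let $\mu(x)=\PP(x\in\cC)$. A ball of radius $t$ contains at most one word of $\cC$. Together with sparsity, this shows that for $1\le k<d$,
\begin{equation}\label{eq:local}
T_k\mu(x)\le D_k\quad\text{whenever }\mu(x)>0,\qquad\text{where }D_k:=\begin{cases}1&\text{if }k\le t,\\ D&\text{if }k>t.\end{cases}
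\end{equation}
Write $h$ for the binary entropy function. For $p\in[0,1]$ and $v>0$, the inequality $\log u\le u-1$ gives
\begin{equation}\label{eq:h}
h(p)\log2\le p\log(e/p)\le p\log v+1/v.
\end{equation}

Bounding entropy through marginals after revealing a little information is a familiar strategy; see, for example, Kozma and Samotij~\cite{KS23}. Eigenvalue inequalities have also been used to count independent sets, by Alon and R\"odl~\cite{AR05} and by Mattheus and Van de Voorde~\cite{MV24}.

\subsection{Entropy I}

We need a known bound, which follows from Zykov's theorem and is often credited to Alekseev (see the survey~\cite{DS16}). Its proof is short.

\begin{lemma}\label{l:alekseev}
Let $a\ge1$ be an integer. A graph with at most $s$ vertices and independence number at most $a$ has at most $(1+s/a)^a$ independent sets.
\end{lemma}

\begin{proof}
We use induction on $a$. The claim is clear if $a=1$ or there are no vertices. Otherwise let $\Gamma[x]$ be a smallest closed neighborhood, of size $b$. An independent set either avoids $\Gamma[x]$, or consists of some $y\in\Gamma[x]$ and an independent set avoiding $\Gamma[y]$. Deleting any closed neighborhood leaves at most $s-b$ vertices and independence number at most $a-1$. So the count is at most $(b+1)(1+\frac{s-b}{a-1})^{a-1}$, which is at most $(1+s/a)^a$ by the AM--GM inequality.
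\end{proof}

Put $F(a,s)=a\log_2(1+s/a)$, with $F(0,s)=0$. For $0<a\le s$,
\begin{equation}\label{eq:F}
0\le\frac{\partial F}{\partial s}=\frac{a}{(a+s)\log2}\le\frac1{2\log2}<0.73,\qquad
\frac{\partial F}{\partial a}=\log_2\Big(1+\frac sa\Big)-\frac{s}{(a+s)\log2}>\frac14.
\end{equation}
For the last inequality, note that $\partial F/\partial a$ increases with $s/a$ and equals $1-1/(2\log2)$ at $s=a$.

\begin{proof}[Proof of Lemma~\ref{l:ent1}]
We will choose $c$ small, and implied constants in this proof do not depend on it. Since $n$ is large, $\lambda\le1/2$. Define
\[
g(x)=\min\{1,\,4h(\mu(x))/\gamma\},\qquad S=\{x:g(x)=1\}.
\]
Let $I$ be a largest code contained in $S$, and set
\[
a=|I|\le A,\qquad g'=g-\mathbf 1_I\ge0,\qquad W=\|g'\|_1.
\]
The main step is to show that
\begin{equation}\label{eq:claim}
\sum_{k=1}^{d-1}\lambda^k\ip{g}{T_kg}\le\frac\gamma4W.
\end{equation}

Let $1\le k<d$. If $g(x)>0$, then $\mu(x)>0$. Summing \eqref{eq:h} with $v=v_k\le(qn)^k$ over the sphere of radius $k$ about $x$, and using \eqref{eq:local}, gives $T_kg(x)\lesssim D_kk\log n$. Also $\ip{\mathbf 1_I}{T_k\mathbf 1_I}=0$, since $I$ is a code. Hence
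\begin{equation}\label{eq:sphere}
\ip{g}{T_kg}=\ip{g'}{T_kg'}+2\ip{g'}{T_k\mathbf 1_I}\le2\ip{g'}{T_kg}\lesssim D_kkW\log n.
\end{equation}
So the terms of \eqref{eq:claim} with $k>t$ sum to $O(\lambda^{t+1}D\ell W)=O(cW)$. Those with $2\le k\le t$ sum to $O(\lambda^2W\log n)=O(cW)$.

This leaves the term $k=1$ when $t\ge1$. If $t=1$, then $d\le4$ and $\lambda\log n=o(1)$, so the term is $o(W)$ by \eqref{eq:sphere}. Suppose $t\ge2$. By the Cauchy--Schwarz inequality,
\[
\ip{g'}{T_1g'}^2\le W\sum_xg'(x)\big(T_1g'(x)\big)^2=W\sum_{\dist(x,y)=\dist(x,z)=1}g'(x)g'(y)g'(z).
\]
As $g'\le1$, the triples with $y=z$ contribute at most $\ip{g'}{T_1g'}$ to the last sum. If $y\ne z$, then $\dist(y,z)\le2$ and there are at most $q$ choices of $x$. These triples contribute at most $q\ip{g'}{(T_1+T_2)g'}$. Both quantities are $O(W\log n)$ by \eqref{eq:sphere}, because $D_1=D_2=1$. Thus $\ip{g'}{T_1g'}\lesssim W\sqrt{\log n}$. Since $T_1\mathbf 1_I\le1$ everywhere, we get
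\[
\lambda\ip{g}{T_1g}\le\lambda\big(\ip{g'}{T_1g'}+2W\big)\lesssim\lambda W\sqrt{\log n}\lesssim\sqrt c\,W.
\]
Altogether the left side of \eqref{eq:claim} is at most $(O(\sqrt c)+o(1))W$. This proves \eqref{eq:claim} for small $c$ and large $n$.

Lemmas~\ref{l:delsarte} and~\ref{l:decay1} now give
\[
2\|g\|_1-L\le\frac{\|g\|_1^2}{L}\le\|g\|_1+\frac\gamma4W.
\]
Since $\|g\|_1=a+W$, it follows that $W\le(L-a)/(1-\gamma/4)\le(1+\gamma/2)(L-a)$. Consequently
\[
|S|\le a+W\le L+\frac\gamma2(L-a)\qquad\text{and}\qquad\sum_{x\notin S}h(\mu(x))\le\frac\gamma4W\le\frac\gamma2(L-a).
\]
By Lemma~\ref{l:alekseev}, applied to the graph of neighbors on $S$, the random set $\cC\cap S$ takes at most $2^{F(a,|S|)}$ values. (If $a=0$, then $S$ is empty.) Subadditivity of entropy and the first part of \eqref{eq:F} yield
\[
\log_2|\cF|\le F(a,|S|)+\sum_{x\notin S}h(\mu(x))\le F(a,L)+\gamma(L-a).
\]
As $\gamma\le1/4$, the second part of \eqref{eq:F} shows that the right side increases with $a$ on $[0,L]$. So we may replace $a$ by $A$.
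\end{proof}

\subsection{Entropy II}

For larger distances we use a power of $\mu$ as the weight.

\begin{proof}[Proof of Lemma~\ref{l:ent2}]
Take $c$ from Lemma~\ref{l:decay2}, and put
\[
\omega=(d/n)^c\le\delta^c<1,\qquad\beta=\frac{c\log(n/d)}{\log(qn)}\in(0,1/2],\qquad g=\mu^{1-\beta}.
\]
Then $|f(k)|\lesssim\omega^{2k}$ for $1\le k<d$, while $D=\omega^{-(t+1)}$ and $(qn)^\beta=1/\omega$. If $g(x)>0$, then H\"older's inequality and \eqref{eq:local} give $T_kg(x)\le D_k^{1-\beta}v_k^\beta\le D_k\omega^{-k}$. Therefore
\[
\sum_{k=1}^{d-1}|f(k)|\,T_kg(x)\lesssim\sum_{k\ge1}\omega^k+D\sum_{k>t}\omega^k\lesssim1.
\]
By Lemma~\ref{l:delsarte}, $\|g\|_1\le CL$ for some constant $C\ge1$.

Let $M=\|\mu\|_1=\EE|\cC|\le A$. We may assume $M>0$, as otherwise $|\cF|=1$. We use subadditivity of entropy, then \eqref{eq:h}, then Jensen's inequality. With sums taken over the support of $\mu$, this gives
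\[
\log|\cF|\le\sum_x\mu(x)\log\frac e{\mu(x)}=M+\frac M\beta\sum_x\frac{\mu(x)}M\log\big(\mu(x)^{-\beta}\big)\le M+\frac M\beta\log\frac{\|g\|_1}M\le\frac M\beta\log\frac{eCL}M.
\]
The last expression increases with $M$ on $(0,CL]$, so it is at most $\beta^{-1}A\log(eCL/A)$. This is the required bound.
\end{proof}

\section{Comparison with the Hamming bound}\label{sec:hamming}

Here $1\le t\le10\sqrt n$, $d=2t+1$, and $H=H_q(n,t)$. For large $n$ we have $v_{k-1}\le v_k/2$ for all $k\le t$, so $v_t\ge V_q(n,t)/2$. We need two classical bounds on $A$. The first is a weak form of Johnson's bound~\cite{Joh62}, and we give his argument for general $q$.

\begin{lemma}\label{l:johnson}
Let $r$ be the remainder of $(q-1)(n+1)$ modulo $t+1$. For large $n$, we have $A\le(1-r/(3qn))H$.
\end{lemma}

\begin{proof}
Let $\cC$ be a code of size $A$, and let $U$ be the set of words at distance more than $t$ from all of $\cC$. There are $Av_t$ words $x$ at distance exactly $t$ from some $z\in\cC$. Fix such $x$ and $z$, and let $Y$ be the set of words at distance $1$ from $x$ and $t+1$ from $z$. Then $|Y|=(q-1)(n-t)\equiv r\pmod{t+1}$.

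Suppose the ball of radius $t$ about some $z'\in\cC$ meets $Y$. Then $z'\ne z$, which forces $\dist(x,z')=t+1$. So the ball contains exactly $t+1$ words at distance $1$ from $x$. Each is at distance at least $t+1$ from $z$, and hence lies in $Y$. These balls are disjoint, so $t+1$ divides $|Y\setminus U|$, and therefore $|Y\cap U|\ge r$.

Each word of $U$ is at distance $1$ from fewer than $qn$ words. Thus $|U|\ge Av_tr/(qn)$, and
\[
q^n=AV_q(n,t)+|U|\ge AV_q(n,t)\Big(1+\frac r{2qn}\Big).
\]
The lemma follows because $r\le qn$.
\end{proof}

\begin{theorem}[Elias bound, see {\cite[Theorem 5.2.11]{vL99}}]\label{t:elias}
If $s\le\theta n$ is a positive integer and $\Delta:=s^2-2\theta ns+\theta nd$ is positive, then $A_q(n,d)\le\theta nd\,q^n/(\Delta\, V_q(n,s))$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{c:hamming}]
(a) By \eqref{eq:F}, $F(A,L)\le A+0.73(L-A)$. So Theorem~\ref{t:main}(a) with $\gamma=1/50$ gives
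\[
\log_2N\le\tfrac34L+\tfrac14A+O(\eps A)\le\tfrac34H+\tfrac14A+O(\eps H).
\]
Together with $\log_2N\ge A$ and \eqref{eq:eps}, this proves the first equivalence. Theorem~\ref{t:main}(b) gives $A\le\log_2N\lesssim A\log_2(1+H/A)$, which proves the second.

(b) Insert Lemma~\ref{l:johnson} into (a), and recall that $\eps=o(1/n)$ for $t\ge2$. The last assertion holds because $(q-1)(n+1)$ has $n^{o(1)}$ divisors.

(c) Let $u=t-\sqrt{\tau_qn}$ and $s=t+2$. For $q\ge3$, apply Theorem~\ref{t:elias} directly, so that $\Delta=s^2-3\theta n$. For $q=2$, adding a parity bit shows that $A\le A_2(n+1,2t+2)$, and for these parameters $\Delta=s^2-(n+1)$. In both cases $\Delta\ge t^2-\tau_qn\ge u\sqrt n$. Also
\[
V_q(n+1,s)\ge V_q(n,s)\ge v_{t+2}\gtrsim(n/t)^2v_t\gtrsim nV_q(n,t).
\]
Since $nd\lesssim n^{3/2}$, we obtain $A\lesssim H/u=o(H)$. Now apply (a).
\end{proof}

\section{Many codes with larger distances}\label{sec:large}

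A code of distance $d+2$ can be perturbed into very many codes of distance $d$. On the other hand, $A_q(n,d)$ only falls from $q^n$ to $1$ as $d$ grows, so raising the distance by two usually costs a bounded factor.

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Write $A_d=A_q(n,d)$, so that $A_d=1$ for $d>n$, and let $R_d=A_d/A_{d+2}\ge1$. Take a code of distance $d+2$ and size $A_{d+2}$. The balls of radius $1$ about its words are disjoint, and each has more than $n$ elements. Choosing one word from each ball gives a code of distance $d$, and different choices give different codes. Hence
\begin{equation}\label{eq:perturb}
\log_2N_q(n,d)\ge A_{d+2}\log_2n=\frac{\log_2n}{R_d}\cdot A_d.
\end{equation}
For every $1\le m\le n$, the product of the ratios telescopes:
\[
\prod_{d=1}^mR_d=\frac{A_1A_2}{A_{m+1}A_{m+2}}\le\Big(\frac{q^n}{A_{m+2}}\Big)^2.
\]
Taking $m=n$ shows that at most $2n\log q/\log R$ of the ratios $R_1,\dots,R_n$ exceed $R$. With \eqref{eq:perturb}, this proves the first statement.

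If $\log n\le m\le n/2$, then \eqref{eq:gv} bounds the product by $V_q(n,m+1)^2\le(eqn/m)^{2m+2}$. So some $d\le m$ has $R_d\le(eqn/m)^{2+2/m}\lesssim(n/m)^2$, and \eqref{eq:perturb} gives the second statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR05}
Noga Alon and Vojt\v{e}ch R\"odl, \emph{Sharp bounds for some multicolor Ramsey numbers}, Combinatorica \textbf{25} (2005), 125--141.

\bibitem{BTW16}
J\'ozsef Balogh, Andrew Treglown, and Adam Zsolt Wagner, \emph{Applications of graph containers in the Boolean lattice}, Random Structures Algorithms \textbf{49} (2016), 845--872.

\bibitem{DS16}
A.~B. Dainiak and A.~A. Sapozhenko, \emph{Independent sets in graphs}, Discrete Math. Appl. \textbf{26} (2016), 323--346.

\bibitem{Del73}
P.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem{DMZ23}
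Dingding Dong, Nitya Mani, and Yufei Zhao, \emph{On the number of error correcting codes}, Combin. Probab. Comput. \textbf{32} (2023); arXiv:2205.12363.

\bibitem{HKS14}
Aram W. Harrow, Alexandra Kolla, and Leonard J. Schulman, \emph{Dimension-free $L_2$ maximal inequality for spherical means in the hypercube}, Theory Comput. \textbf{10} (2014), 55--75.

\bibitem{Joh62}
Selmer M. Johnson, \emph{A new upper bound for error-correcting codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 203--207.

\bibitem{KW82}
Daniel J. Kleitman and Kenneth J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{KS23}
Gady Kozma and Wojciech Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), 665--698.

\bibitem{MS77}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.

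\bibitem{MV24}
Sam Mattheus and Geertrui Van de Voorde, \emph{Upper bounds for the number of substructures in finite geometries from the container method}, arXiv:2404.05305.

\bibitem{MRRW77}
Robert J. McEliece, Eugene R. Rodemich, Howard Rumsey, Jr., and Lloyd R. Welch, \emph{New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory \textbf{23} (1977), 157--166.

\bibitem{Sal26}
Andrew Salmon, \emph{The rate of the Delsarte bound for binary codes and spheres}, arXiv:2610.21263.

\bibitem{Sam15}
Wojciech Samotij, \emph{Counting independent sets in graphs}, European J. Combin. \textbf{48} (2015), 5--18.

\bibitem{Sap05}
Alexander Sapozhenko, \emph{Systems of containers and enumeration problems}, International Symposium on Stochastic Algorithms, Springer, 2005, pp.~1--13.

\bibitem{vL99}
J.~H. van Lint, \emph{Introduction to coding theory}, third ed., Springer-Verlag, 1999.

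\end{thebibliography}

\end{document}
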